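\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\newtheorem{numproof}[theorem]{PROOF}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{continuation}[theorem]{Continuation}
\newtheorem{concluding}[theorem]{Concluding Remarks}
\newtheorem{observ}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\done}[1]{\hfill$\Box_{\ref{#1}}$}

\title{Cardinalities of topologies and Dedekind cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a topology, or any frame, with a base of cardinality at most $\mu$.
We prove in ZFC that if $|T|>\mu$ and $\lambda<|T|<\lambda^{\aleph_0}$ for some
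$\lambda$, then $|T|$ is exactly the number of Dedekind cuts of a linear order of
cardinality at most $\mu$ (Theorem~\ref{main}). It follows that, for infinite
$\lambda\le\mu$, some such $T$ has cardinality strictly between $\mu$ and
$\lambda^{\aleph_0}$ if and only if some linear order of cardinality $<\lambda$
has its number of cuts there (Conclusion~\ref{gap}). For strong limit $\lambda$
of countable cofinality this gives the main theorem of Shelah's paper
\cite{454a}, now without pcf theory. We then show, from an inaccessible cardinal,
that the range of our theorem cannot be enlarged (Theorem~\ref{sharp}).
\end{abstract}
\bigskip
\centerline{*\qquad *\qquad *}
\bigskip

How many open sets can a space have, given the size of a base? Linear orders
supply the simplest examples. Throughout, $\mu$ is an infinite cardinal and no
separation axiom is assumed. A \emph{cut} of a linear order $I$ is an initial
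segment, possibly empty or all of $I$, and $\cut(I)$ is the number of cuts.

\begin{example}\label{ex} {\rm (\cite[Example 1]{454a})}
If $|I|\le\mu$, then some topology with a base of cardinality $\le\mu$ has
exactly $\cut(I)$ members.
\end{example}

CONSTRUCTION: The cuts form a topology on $I$, and the sets $\{y:y\le x\}$ for
$x\in I$ form a base.\done{ex}
\medskip

Remarks: Shelah proved in \cite{454} that an uncountable topology with a countable
base has cardinality $2^{\aleph_0}$. In \cite[Theorem 2, Conclusion 21]{454a} he
extended this as follows: if $\lambda\le\mu$ is strong limit of cofinality
$\aleph_0$, and $T$ has a base of cardinality $\le\mu$, then $|T|\le\mu$ or
$|T|\ge2^\lambda$. For general $\mu$ his proof uses the revised GCH theorem
\cite{460}. We know of no later improvement. He also observed that linear orders
restrict possible generalizations, since forcing can produce them with a
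prescribed number of cuts; see \cite{PS} for the possible numbers of branches of
Kurepa trees. On the number of open sets of Hausdorff spaces see \cite{HJ,233}.

We shall see that below $\mu^{\aleph_0}$, and in every other interval
$(\lambda,\lambda^{\aleph_0})$, Example~\ref{ex} accounts for all possible
cardinalities above $\mu$. The argument makes no use of points. Recall that a
\emph{frame} is a complete lattice satisfying
$x\wedge\bigvee_iy_i=\bigvee_i(x\wedge y_i)$, and that $B$ is a \emph{base} if
every element is a join of members of $B$. Every topology is a frame.

\begin{theorem}\label{main} {\rm (}{\bf Main}{\rm )} Assume
\begin{enumerate}
\item[(a)] $T$ is a topology, or just a frame, with a base of cardinality
$\le\mu$;
\item[(b)] $\lambda$ is an infinite cardinal and
$\mu+\lambda<|T|<\lambda^{\aleph_0}$.
\end{enumerate}
\underline{Then}
\begin{enumerate}
\item There is a linear order $I$ with $|I|\le\mu$ and $\cut(I)=|T|$. If
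$\cf|T|>\mu$, we can also demand $|I|<\lambda$.
\item For every $\nu<|T|$ there is a linear order $I$ with $|I|\le\mu$,
$|I|<\lambda$ and $\nu<\cut(I)\le|T|$.
\end{enumerate}
\end{theorem}

We deduce this from a structural result, Theorem~\ref{tri}. Three ideas in its
proof come from \cite{454a}: to discard the parts of the space having few open
sets, to build a tree of height $\omega$ when this is possible, and otherwise to
reduce to a linear order. The main new steps are Claims~\ref{limit}
and~\ref{chain}, which carry out the reduction without a strong limit assumption.

\begin{definition}\label{defs} Let $L$ be a frame. An interval of $L$ is a set
$[a,c]=\{x:a\le x\le c\}$ with $a\le c$.
\begin{enumerate}
\item A family $\langle v_i:i\in J\rangle$ is \underline{disjoint over $a$} if
$a\le v_i$ for all $i$, and $v_i\wedge v_j=a$ for $i\ne j$.
\item Let $\cf\lambda=\aleph_0$, and fix cardinals
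$2\le\lambda_0<\lambda_1<\cdots$ with supremum $\lambda$. A
\underline{$\lambda$-scheme} consists of intervals $K_\eta=[a_\eta,c_\eta]$ for
$\eta\in\bigcup_n\prod_{l<n}\lambda_l$ such that, for $\eta$ of length $n$, the
sets $K_{\eta^\frown\langle\alpha\rangle}$ $(\alpha<\lambda_n)$ are pairwise
disjoint subsets of $K_\eta$.
\end{enumerate}
\end{definition}

An interval $[a,c]$ is itself a frame, and a base $B$ of $L$ gives the base
$\{(a\vee b)\wedge c:b\in B\}$ of it. We use the following consequences of
distributivity freely.
\begin{enumerate}
\item[(i)] $[u\wedge v,u]$ is isomorphic to $[v,u\vee v]$, by $x\mapsto x\vee v$.
\item[(ii)] If $a\le u,v$, then $[a,u\vee v]$ embeds in $[a,u]\times[a,v]$. If
$a\le u\le c$, then $[a,c]$ embeds in $[a,u]\times[u,c]$.
\item[(iii)] If $\langle v_i:i\in J\rangle$ is disjoint over $a$ and
$J\ne\emptyset$, then $x\mapsto\langle x\wedge v_i:i\in J\rangle$ is an
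isomorphism of $[a,\bigvee_iv_i]$ onto $\prod_i[a,v_i]$.
\end{enumerate}

\begin{observ}\label{scheme}
If $L$ has a $\lambda$-scheme, then $|L|\ge\lambda^{\aleph_0}$. If $L$ is a
topology, there are moreover a set $X_0$ of at most $\lambda$ points and a family
$B'$ of at most $\lambda$ open sets such that the unions of subfamilies of $B'$
have at least $\lambda^{\aleph_0}$ traces on $X_0$.
\end{observ}

PROOF: For $\eta\in\prod_n\lambda_n$, the element $\bigvee_na_{\eta\rest n}$ lies
in every $K_{\eta\rest n}$. So these $\lambda^{\aleph_0}$ elements are distinct.
If $K_\eta\cap K_{\eta'}=\emptyset$, then
$a_\eta\vee a_{\eta'}\not\le c_\eta\wedge c_{\eta'}$. In a topology we can thus
choose a point of $(a_\eta\setminus c_{\eta'})\cup(a_{\eta'}\setminus c_\eta)$,
and it distinguishes every member of $K_\eta$ from every member of $K_{\eta'}$.
Let $X_0$ consist of the chosen points and $B'$ of the sets
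$a_\eta$.\done{scheme}

\begin{theorem}\label{tri}
Assume that $L$ is a frame with a base $B$ of cardinality $\le\mu$, that
$\cf\lambda=\aleph_0$, and that $\lambda<\kappa\le|L|$ and $\cf\kappa>\mu$.
\underline{Then} at least one of the following holds:
\begin{enumerate}
\item[(A)] $L$ has a $\lambda$-scheme;
\item[(B)] there is a chain $I\subseteq L$ with $|I|\le\mu$, $|I|<\lambda$ and
$\kappa\le\cut(I)\le|L|$;
\item[(C)] there are infinite cardinals $\sigma,\rho$ with $\rho\le\mu$,
$\rho<\lambda$ and $2^\sigma<\lambda\le\rho^\sigma$.
\end{enumerate}
\end{theorem}

PROOF: Until the end of \ref{cont} we assume that (A) and (C) fail, and we work
towards (B). Call an interval \emph{small} if it has fewer than $\kappa$
elements, and \emph{large} otherwise. All our assumptions pass to large intervals
of $L$. Since $\cf\kappa>\mu$, the supremum of $\mu$ cardinals below $\kappa$ is
below $\kappa$.

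\begin{claim}\label{prod}
If $\langle v_i:i\in J\rangle$ is disjoint over $a$, then for some finite
$J^*\subseteq J$,
\[\prod_{i\in J\setminus J^*}|[a,v_i]|<\lambda.\]
In particular, if $J$ is infinite and $v_i>a$ for all $i$, then
$2^{|J|}<\lambda$.
\end{claim}

PROOF: We may assume that $J$ is an infinite ordinal $\delta+m$, where $\delta$
is a limit and $m<\omega$, and that $\kappa_i=|[a,v_i]|$ is nondecreasing in $i$.
Suppose $\prod_{i<\delta}\kappa_i\ge\lambda$. Partition $\omega$ into infinite
sets $M_n$ $(n<\omega)$, and let $J_n=\{\omega\gamma+k<\delta:k\in M_n\}$.
Replacing $k$ by the $k$-th element of $M_n$ gives an injection of $\delta$ into
$J_n$ which lowers no ordinal. Hence $\prod_{i\in J_n}\kappa_i\ge\lambda$.

The elements $w_n=\bigvee_{i\in J_n}v_i$ are disjoint over $a$, and
$|[a,w_n]|\ge\lambda$ by (iii). Choose distinct $x^n_\alpha\in[a,w_n]$ for
$\alpha<\lambda_n$, and put
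\[K_\eta=\Bigl\{y\in[a,\textstyle\bigvee_nw_n]:y\wedge w_l=x^l_{\eta(l)}
\text{ for all }l<\lg(\eta)\Bigr\}.\]
By (iii) these are intervals, and they form a $\lambda$-scheme. This is a
contradiction, so $J^*=J\setminus\delta$ is as required.\done{prod}

\begin{claim}\label{limit}
Let $\nu\ge\mu+\lambda$. Let $W\subseteq L$ be a chain with $|W|\le\mu$, let
$v=\bigvee W$, and let $F\subseteq[0,v]$. If $|\{x\wedge w:x\in F\}|\le\nu$ for
every $w\in W$, then $|F|\le\nu$.
\end{claim}

PROOF: This is clear if $W$ is empty or has a last element. So we may assume that
$W=\{w_i:i<\theta\}$ is increasing, where $\theta\le\mu$ is an infinite regular
cardinal. Note that $y=\bigvee_i(y\wedge w_i)$ for every $y\le v$.
\medskip

\underline{Case 1:} $\lambda\le\mu$.

Suppose $|F|>\nu$. For $x\in F$ and $i<\theta$, call
\[K_i(x)=\{y\le v:y\wedge w_i=x\wedge w_i\}\]
a \emph{class of level $i$}. It is the interval $[x\wedge w_i,x^i]$, where
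$x^i=\bigvee K_i(x)$. Distinct classes of one level are disjoint, $K_i(x)$
decreases with $i$, and $\bigcap_iK_i(x)=\{x\}$. There are at most $\nu$ classes
altogether. We first show
\begin{equation}\tag{$*$} 2^\theta<\lambda.\end{equation}
[Why? Choose $x\in F$ which is not the largest element of any class. For each $i$
we have $x^i\not\le x$, so $x^i\wedge w_j\not\le x$ for some $j$, and necessarily
$j>i$. We can therefore find an increasing sequence
$\langle i(\alpha):\alpha<\theta\rangle$ in $\theta$ such that
$y_\alpha=x^{i(\alpha)}\wedge w_{i(\alpha+1)}\not\le x$. For $\alpha<\beta$ we
have $y_\alpha\wedge y_\beta\le w_{i(\beta)}\wedge x^{i(\beta)}\le x$. So the
elements $x\vee y_\alpha>x$ are disjoint over $x$, and Claim~\ref{prod} applies.]
\medskip

As (C) fails and $\lambda\le\mu$, it follows that $\lambda_n^\theta<\lambda$ for
all $n$. Call a class \emph{rich} if it contains more than $\nu$ members of $F$.
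Rich classes exist, and all but at most $\nu$ members of $F$ belong to
\[F'=\{x\in F:K_i(x)\text{ is rich for all }i<\theta\}.\]
Let $K$ be a rich class of level $i$, and let $n<\omega$. Then for some $j>i$
there are at least $\lambda_n$ rich classes of level $j$ inside $K$. Indeed, each
$x\in F'\cap K$ is determined by $\langle K_j(x):i<j<\theta\rangle$, so otherwise
$|F'\cap K|\le\lambda_n^\theta<\lambda\le\nu$, which is false. Applying this
repeatedly, we build a $\lambda$-scheme of rich classes, a contradiction.
\medskip

\underline{Case 2:} $\mu<\lambda$.

Here we recover $x$ from its traces on a maximal disjoint family, a familiar
device in estimates for the number of open sets (compare \cite{HJ,233}). Let
$B_0=\{b\in B:b\le w\text{ for some }w\in W\}$. Every $x\le v$ is a join of
members of $B_0$. For $x\in F$ choose $A_x\subseteq B_0$ maximal such that
\[b\not\le x\ \text{ for }b\in A_x,\qquad
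b\wedge b'\le x\ \text{ for distinct }b,b'\in A_x.\]
By maximality, an element $d\in B_0$ is below $x$ if and only if
$d\wedge b\le x\wedge b$ for all $b\in A_x$. Hence $x$ is determined by $A_x$
together with $\langle x\wedge b:b\in A_x\rangle$.

The elements $x\vee b>x$, for $b\in A_x$, are disjoint over $x$. By
Claim~\ref{prod}, $A_x$ is finite or $2^{|A_x|}<\lambda$. In the latter case
$\mu^{|A_x|}<\lambda$, because (C) fails and $\mu<\lambda$. So there are at most
$\mu\cdot\lambda\le\nu$ possibilities for $A_x$. It remains to show that
$F_A=\{x\in F:A_x=A\}$ has cardinality $\le\nu$ for each $A$.

Let $a=\bigvee\{b\wedge b':b,b'\in A,\ b\ne b'\}$. The family
$\langle a\vee b:b\in A\rangle$ is disjoint over $a$, and $a\le x$ for all
$x\in F_A$. For $b\in A$ put $\nu_b=|\{x\wedge b:x\in F_A\}|$. Then
$\nu_b\le\nu$, as $b$ is below a member of $W$. Also $\nu_b\le|[a,a\vee b]|$, as
$x\wedge b$ is determined by $x\wedge(a\vee b)\in[a,a\vee b]$. Use the second
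bound and Claim~\ref{prod} for all but finitely many $b$, and the first bound for
the rest. This gives $|F_A|\le\prod_{b\in A}\nu_b\le\nu$.\done{limit}

\begin{claim}\label{thin}
Without loss of generality there are no $u,v\in L$ such that both
$[u\wedge v,u]$ and $[u\wedge v,v]$ are large.
\end{claim}

PROOF: It suffices to find a large interval containing no such pair. If there is
none, start with $[a_0,c_0]=L$, choose such a pair $u_n,v_n\in[a_n,c_n]$, and put
$[a_{n+1},c_{n+1}]=[u_n\wedge v_n,v_n]$. Let $a=\bigvee_na_n$. Then
$a_{n+1}\le a\le v_n$, so $a\wedge u_n=a_{n+1}$. By (i), $[a,a\vee u_n]$ is
isomorphic to $[a_{n+1},u_n]$ and hence is large. For $m>n$ we have $u_m\le v_n$,
so $u_m\wedge u_n\le a$. Thus the elements $a\vee u_n$ are disjoint over $a$.
Since $\kappa>\lambda$, this contradicts Claim~\ref{prod}.\done{thin}

\begin{claim}\label{chain}
There is a chain $I\subseteq L$ with $|I|\le\mu$ and $\cut(I)\ge\kappa$.
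\end{claim}

PROOF: For $a\in L$ let
\[a^*=a\vee\bigvee\{b\in B:[a,a\vee b]\text{ is small}\}.\]
Clearly $c\le a^*$ whenever $[a,c]$ is small. Moreover,
\begin{equation}\tag{$*_1$} [a,a^*]\text{ is small.}\end{equation}
[Why? List the relevant members of $B$ as $b_\xi$ $(\xi<\delta\le\mu)$, and let
$\nu=\mu+\lambda+\sup_\xi|[a,a\vee b_\xi]|<\kappa$. Put
$w_\xi=a\vee\bigvee_{\zeta<\xi}b_\zeta$. Then $|[a,w_\xi]|\le\nu$, by induction
on $\xi\le\delta$. At successor steps use (ii). At limit steps use
Claim~\ref{limit} with $W=\{w_\zeta:\zeta<\xi\}$ and $F=[a,w_\xi]$.]
\begin{equation}\tag{$*_2$}
\text{Any two elements }a^*,c^*\text{ are comparable.}
\end{equation}
[Why? If $d>a^*$, then $[a^*,d]$ is large, since otherwise $[a,d]$ would be small
by $(*_1)$ and (ii), giving $d\le a^*$. The same holds for $c^*$. So if $a^*$ and
$c^*$ are incomparable, both $[a^*,a^*\vee c^*]$ and $[c^*,a^*\vee c^*]$ are
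large. By (i) this contradicts Claim~\ref{thin}.]
\medskip

So $I=\{b^*:b\in B\}$ is a chain. Let $Z=\bigcup_{b\in B}[b,b^*]$ and
$\nu=\mu+\lambda+|Z|$. By $(*_1)$ we have $\nu<\kappa$. To each $x\in L$ assign
the cut
\[S_x=\{y\in I:y\le b^*\text{ for some }b\in B\text{ with }b\le x\}.\]
Then $x\le\bigvee S_x$. If $y\in S_x$, with witness $b$, then
\[x\wedge y=(x\wedge b^*)\wedge y\quad\text{and}\quad x\wedge b^*\in Z.\]
Hence for a fixed cut $S$ and a fixed $y\in S$, the elements $x$ with $S_x=S$
give at most $\nu$ values $x\wedge y$. By Claim~\ref{limit}, applied with $W=S$,
there are at most $\nu$ such $x$. Therefore $\kappa\le|L|\le\nu\cdot\cut(I)$, and
so $\cut(I)\ge\kappa$.\done{chain}

\begin{continuation}\label{cont} {\bf (of the proof of Theorem \ref{tri})}
\end{continuation}
Every chain in $L$ has at most $|L|$ cuts. Indeed, if
$S\subsetneq S'\subsetneq S''$ are cuts, $x\in S'\setminus S$ and
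$y\in S''\setminus S'$, then $\bigvee S\le x<y\le\bigvee S''$. So the map
$S\mapsto\bigvee S$ is at most two-to-one. It remains to shrink the chain $I$ of
Claim~\ref{chain} to cardinality $<\lambda$.

Choose $\nu$ with $\mu\le\nu<\kappa$ which bounds all those cardinals
$\cut(I\cap[x,y])$, for $x\le y$ in $I$, that are below $\kappa$. Call two points
of $I$ equivalent if the closed interval of $I$ between them has at most $\nu$
cuts. This is an equivalence relation with convex classes; let $J$ be a set of
representatives. At most $\nu$ cuts of $I$ separate two equivalent points, and
every other cut is determined by its trace on $J$. Hence $\cut(J)\ge\kappa$. If
$x<y$ are in $J$, then at least $\kappa$ cuts of $I$ separate them, so likewise
$\cut(J\cap[x,y])\ge\kappa$. In particular $J$ is infinite and densely ordered.

Suppose that for all $x<y$ in $J$ and all $n$, there are $\lambda_n$ pairwise
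disjoint closed intervals of $J$ inside $[x,y]$, each with distinct endpoints.
The corresponding intervals of $L$ are also disjoint, and we get a
$\lambda$-scheme. So this fails for some $x<y$ and $n$. By density, $\lambda_n$
is infinite, and $J'=J\cap[x,y]$ has no $\lambda_n$ pairwise disjoint nonempty
open intervals.

We now use Kurepa's theorem (see \cite{To}): if $\theta$ is infinite and every
family of pairwise disjoint nonempty open intervals of a linear order has
cardinality $\le\theta$, then some set of cardinality $\le\theta^+$ meets every
nonempty open interval. It gives such a set $I'\subseteq J'$ with
$|I'|\le\lambda_n^+<\lambda$. Since $J'$ is densely ordered, no three cuts of
$J'$ have the same trace on $I'$. So $\cut(I')\ge\kappa$, and $I'$ witnesses
(B).\done{tri}
\bigskip

To handle alternative (C) we need linear orders with a prescribed number of cuts.
For strong limit $\rho$ the next claim is a result of Shelah, quoted in
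\cite{454a} with a reference to \cite{262}. We prove the version we need by the
minimal function method of Galvin and Hajnal \cite{GH}. Note that if $I$ is the
ordered sum of linear orders $I_j$, indexed by an ordinal, then
\begin{equation}\tag{$\oplus$}
\sup_j\cut(I_j)\le\cut(I)\le1+\sum_j\cut(I_j).
\end{equation}

\begin{claim}\label{gh}
Assume $\tau=\cf\rho>\aleph_0$, $\chi^\tau<\rho$ for all $\chi<\rho$, and
$\rho<\kappa\le\rho^\tau$. Then some linear order of cardinality $\le\rho$ has
exactly $\kappa$ cuts.
\end{claim}

PROOF: The tree $N={}^{<\tau}\rho$ has cardinality $\rho$, so fix an injection
$h:N\to\rho$. For $f\in{}^\tau\rho$ put $\hat f(i)=h(f\rest i)$. If $f\ne f'$,
then $\hat f(i)\ne\hat f'(i)$ for all large $i<\tau$. Write $g<^*g'$ if
$g(i)<g'(i)$ for all large $i<\tau$. This relation on ${}^\tau(\rho+1)$ is well
founded, because $\tau$ is regular and uncountable. Let
$P_g=\{f\in{}^\tau\rho:\hat f<^*g\}$. For the constant function $\rho$ this set
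is all of ${}^\tau\rho$. So there is a $<^*$-minimal $g$ with $|P_g|\ge\kappa$.
We claim that $|P_g|=\kappa$.

[Why? Suppose $|P_g|>\kappa$. By minimality, $|P_{\hat f}|<\kappa$ for all
$f\in P_g$. By the free set theorem, a set mapping on a set of cardinality
$\kappa^+$ with values of cardinality $<\kappa$ has a free set of cardinality
$\kappa^+$ (see \cite{EHMR}). As $2^\tau<\kappa$, we get distinct
$f_\alpha\in P_g$ for $\alpha<(2^\tau)^+$ such that the $\hat f_\alpha$ are
pairwise $<^*$-incomparable. These functions are eventually different, so for
$\alpha<\beta$ there is $i<\tau$ with $\hat f_\beta(i)<\hat f_\alpha(i)$. The
Erd\H{o}s--Rado theorem $(2^\tau)^+\to(\tau^+)^2_\tau$ now yields an infinite
decreasing sequence of ordinals.]
\medskip

For $j<\tau$ let
\[Q_j=\{f\in{}^\tau\rho:\hat f(i)<g(i)\text{ whenever }j\le i<\tau\},\qquad
N_j=\{f\rest i:f\in Q_j,\ i<\tau\}.\]
Then $P_g=\bigcup_jQ_j$, so $\sup_j|Q_j|=\kappa$. Since $\hat f(i)$ depends only
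on $f\rest i$, every $f\in{}^\tau\rho$ whose proper initial segments all lie in
$N_j$ belongs to $Q_j$. Order sequences lexicographically, a sequence preceding
its extensions. By $(\oplus)$, the sum of the orders $N_j$ is as required once we
prove
\[|Q_j|\le\cut(N_j)\le|Q_j|+\rho.\]
The first inequality holds because between any two members of $Q_j$ lies a member
of $N_j$.

For the second, let $S$ be a cut of $N_j$. The \emph{cone} of $s\in N_j$ is the
set of its extensions in $N_j$; it is convex and has least element $s$. Say that
$s$ is \emph{split} if its cone meets both $S$ and $N_j\setminus S$. Incomparable
nodes have disjoint cones, so the split nodes form a chain closed under initial
segments. Let $f$ be its union. If $t\in N_j$ does not extend $f$, then $t\in S$
if and only if $t<f$. Indeed, either $t$ is a proper initial segment of $f$, and
so is split and belongs to $S$, or $t$ lies entirely to one side of the cone of a
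split node.

If $f$ has length $\tau$, then $f\in Q_j$ and $f$ determines $S$. Otherwise
$f\in N$, and no immediate successor of $f$ is split. Then $S$ is determined by
$f$ and by its trace on the well-ordered set consisting of $f$ and its immediate
successors in $N_j$. This leaves at most $\rho$ possibilities.\done{gh}

\begin{numproof} {\bf (of Theorem \ref{main})}
\end{numproof}
Let $\kappa=|T|$. Lowering $\lambda$ only strengthens the conclusions, so let
$\lambda$ be the least infinite cardinal with $\lambda^{\aleph_0}>\kappa$. Then
$\chi^{\aleph_0}<\lambda$ for all infinite $\chi<\lambda$. Since
$\lambda^{\aleph_0}>\lambda$, this implies $\cf\lambda=\aleph_0$. By
Observation~\ref{scheme}, $T$ has no $\lambda$-scheme.
\medskip

\underline{Case 1:} Clause (C) of Theorem~\ref{tri} holds.

Fix $\sigma$ as there and take $\rho$ least with $\rho^\sigma\ge\lambda$. Then
$\rho\le\mu$, $\rho<\lambda$, and $\chi^\sigma<\rho$ for all $\chi<\rho$; in
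particular $2^\sigma<\rho$. As $\rho^\sigma>\rho$, the usual computation of
cardinal powers \cite[Theorem 5.20]{Je} gives $\tau=\cf\rho\le\sigma$ and
$\rho^\tau=\rho^\sigma$. Thus
\[\rho^{\aleph_0}<\lambda<\kappa<\lambda^{\aleph_0}\le\rho^\sigma=\rho^\tau,\]
so $\tau>\aleph_0$. Claim~\ref{gh} gives a linear order of cardinality $\le\rho$
with exactly $\kappa$ cuts. It witnesses both (1) and (2).
\medskip

\underline{Case 2:} Clause (C) fails.

Then clause (B) holds for every $\kappa'$ with $\lambda<\kappa'\le\kappa$ and
$\cf\kappa'>\mu$. Taking $\kappa'=(\nu+\mu+\lambda)^+$ gives (2). If
$\cf\kappa>\mu$, taking $\kappa'=\kappa$ gives (1). If $\cf\kappa\le\mu$, apply
(2) to $\cf\kappa$ many cardinals $\nu$ cofinal in $\kappa$, and form the ordered
sum of the resulting orders. It has cardinality $\le\mu$, and by $(\oplus)$ it
has exactly $\kappa$ cuts.\done{main}

\begin{conclusion}\label{gap} {\rm (}{\bf Main}{\rm )}
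For infinite cardinals $\lambda\le\mu$ the following are equivalent:
\begin{enumerate}
\item[(a)] every topology with a base of cardinality $\le\mu$ has cardinality
$\le\mu$ or $\ge\lambda^{\aleph_0}$;
\item[(b)] the same holds for every frame;
\item[(c)] every linear order of cardinality $<\lambda$ has $\le\mu$ or
$\ge\lambda^{\aleph_0}$ cuts.
\end{enumerate}
\end{conclusion}

PROOF: Trivially (b) implies (a), and (a) implies (c) by Example~\ref{ex}.
Finally, (c) implies (b) by Theorem~\ref{main}(2) with $\nu=\mu$.\done{gap}
\medskip

If $\lambda$ is strong limit of cofinality $\aleph_0$, then (c) is obvious and
$\lambda^{\aleph_0}=2^\lambda$, so we recover Shelah's theorem. We also recover
its refinement concerning traces on $\lambda$ points,
\cite[Theorem 2(2)]{454a}. Indeed, for such $\lambda$ and $\kappa=\mu^+$, clauses
(B) and (C) of Theorem~\ref{tri} are impossible, so Observation~\ref{scheme}
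applies.

One would like to weaken assumption (b) of Theorem~\ref{main} to $|T|>\mu$. At
least one would like the first value of $|T|$ above $\mu$ to be always a number
of cuts. Both statements hold under GCH. In the model below both fail for
$\mu=\aleph_1$. In fact, every cardinal strictly between $\aleph_1$ and
$2^{\aleph_1}$ that is not covered by Theorem~\ref{main} is a counterexample to
its conclusion. The same model shows that Conclusion~\ref{gap} gives gaps at
cardinals which are not strong limit.

\begin{theorem}\label{sharp}
Assume that $\iota$ is strongly inaccessible and
$\Lambda=\Lambda^{<\iota}>\iota$. \underline{Then} in some forcing extension,
preserving $\aleph_1$ and all cardinals $\ge\iota$, we have
$2^{\aleph_0}=\aleph_1$, $\aleph_2=\iota$, $2^{\aleph_1}=\Lambda$, and:
\begin{enumerate}
\item Every linear order of cardinality $\le\aleph_1$ has at most $\aleph_1$ or
exactly $\Lambda$ cuts.
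\item Let $\aleph_1<\kappa\le\Lambda$. Some topology with a base of cardinality
$\le\aleph_1$ has exactly $\kappa$ members if and only if
$\nu^{\aleph_0}\le\kappa$ for all $\nu<\kappa$. In particular $\kappa=\aleph_2$
occurs.
\item If $\iota<\lambda<\Lambda$ and $\lambda$ is strong limit of cofinality
$\aleph_0$ in the ground model, then the statements of Conclusion~\ref{gap} hold
for all $\mu\ge\lambda$, although $\lambda<2^{\aleph_1}$.
\end{enumerate}
\end{theorem}

PROOF: The ingredients are classical. Part (1) is a variant of the results of
Silver and Kunen on branches of trees (see \cite{JiSh}). For (2) we use an HFD
space in the sense of Hajnal and Juh\'asz, obtained from Cohen reals; see
\cite{Ju} for such constructions and \cite{JuSh} for large hereditarily separable
spaces. We need both in one model, so we give the details.

Let $\mathbb Q$ consist of the countable partial functions $q$ on
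$\iota\times\Lambda\times\omega_1$ whose values are ordinals with
$q(\gamma,\alpha,\xi)\le\gamma$. Let $\mathbb P$ consist of the finite partial
functions from ${}^{<\omega_1}2$ to $2$. Both are ordered by extension. Force
with $\mathbb Q\times\mathbb P$, obtaining a generic $G\subseteq\mathbb Q$ and a
generic function $g:{}^{<\omega_1}2\to2$.

The forcing $\mathbb Q$ is countably closed, and it collapses all uncountable
cardinals below $\iota$ to $\aleph_1$. So CH holds in $V[G]$, where $\mathbb P$
is ccc and has cardinality $\aleph_1$; hence CH holds in $V[G][g]$. The product
has cardinality $\Lambda$, and it is $\iota$-c.c. by the $\Delta$-system lemma.
The coordinates with $\gamma=1$ add $\Lambda$ subsets of $\omega_1$. Counting
names, we get $2^{\aleph_1}=\Lambda$ in both $V[G]$ and $V[G][g]$. For
$A\subseteq\iota\times\Lambda$ in $V$, let $\mathbb Q_A$ and $G_A$ be the parts
of $\mathbb Q$ and $G$ with domain inside $A\times\omega_1$.

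\begin{claim}\label{few}
Let $\delta$ be a strong limit cardinal of $V$ with $\iota\le\delta<\Lambda$. In
$V[G][g]$, every linear order of cardinality $<\delta$ has $<\delta$ or
$\ge\Lambda$ cuts.
\end{claim}

PROOF: Let the order $I$ have as its domain an ordinal $\rho<\delta$. By the
chain condition, $I$ belongs to $V_1=V[G_A][g]$ for some $A\in V$ with
$|A|<\delta$; when $\delta=\iota$ we use the regularity of $\iota$. The forcing
$\mathbb Q_A\times\mathbb P$ has cardinality $<\delta$, so $V_1$ contains fewer
than $\delta$ subsets of $\rho$.

Suppose that some cut of $I$ is not in $V_1$. It lies in $V_1[G_{A'}]$ for some
$A'\in V$ disjoint from $A$, with $|A'|<\delta$. Fix a name $\dot S\in V_1$ and a
condition $q\in\mathbb Q_{A'}$ forcing over $V_1$ that $\dot S$ is a cut of $I$
outside $V_1$. In $V$ choose pairwise disjoint sets
$A_\beta\subseteq(\iota\times\Lambda)\setminus A$ for $\beta<\Lambda$, with
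bijections $A'\to A_\beta$ preserving the first coordinate. These induce
isomorphisms $\mathbb Q_{A'}\cong\mathbb Q_{A_\beta}$. Let $q_\beta$ and
$\dot S_\beta$ be the images of $q$ and $\dot S$.

Conditions are countable, so by genericity every uncountable set of indices lying
in $V$ contains some $\beta$ with $q_\beta\in G$. Hence there are $\Lambda$ such
$\beta$. For each of them, $\dot S_\beta$ yields a cut in
$V_1[G_{A_\beta}]\setminus V_1$. Any two of the filters $G_{A_\beta}$ are
mutually generic over $V_1$, so these cuts are distinct.\done{few}

\begin{claim}\label{hfd}
In $V[G][g]$ the product space ${}^{\omega_1}2$ has a hereditarily separable
subspace $X$ of cardinality $\Lambda$.
\end{claim}

PROOF: For $f\in{}^{\omega_1}2\cap V[G]$ put $x_f(\xi)=g(f\rest\xi)$, and let $X$
be the set of all $x_f$. By genericity the map $f\mapsto x_f$ is one-to-one, so
$|X|=\Lambda$. For a finite partial function $e$ from $\omega_1$ to $2$, write
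$[e]=\{x\in X:e\subseteq x\}$. We first prove:
\begin{enumerate}
\item[$(*)$] for every countably infinite $Z\subseteq X$ there is
$\zeta(Z)<\omega_1$ such that $Z\cap[e]\ne\emptyset$ whenever the domain of $e$
is disjoint from $\zeta(Z)$.
\end{enumerate}
[Why? Let $E=\{f:x_f\in Z\}$. By the ccc, $E\in V[G][g\rest{}^{<\zeta}2]$ for
some $\zeta<\omega_1$. Increase $\zeta$ so that the members of $E$ have distinct
restrictions to $\zeta$. The rest of $g$ is generic over this model. Let $p$ be a
condition for that rest, and let $e$ have domain disjoint from $\zeta$. For all
but finitely many $f\in E$, none of the nodes $f\rest\xi$ with
$\xi\in\operatorname{dom}e$ is in the domain of $p$. For such an $f$ we can
extend $p$ to force $e\subseteq x_f$.]
\medskip

Let $Y\subseteq X$. For each $e$, let $Z_e$ be $Y\cap[e]$ if this set is finite,
and a countably infinite subset of it otherwise. Choose $\zeta<\omega_1$ such
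that $\zeta(Z_e)\le\zeta$ whenever $\operatorname{dom}e\subseteq\zeta$ and $Z_e$
is infinite. The countable set
$D=\bigcup\{Z_e:\operatorname{dom}e\subseteq\zeta\}$ is dense in $Y$. To see
this, suppose $Y\cap[e]\ne\emptyset$, and put $e_0=e\rest\zeta$. If $Z_{e_0}$ is
finite, then $Y\cap[e]\subseteq Z_{e_0}$. Otherwise $Z_{e_0}$ meets
$[e\setminus e_0]$ by $(*)$, and hence meets $[e]$.\done{hfd}

\begin{continuation} {\bf (of the proof of Theorem \ref{sharp})}
\end{continuation}
Part (1) is Claim~\ref{few} with $\delta=\iota$. Part (3) is Claim~\ref{few} with
$\delta=\lambda$, since $\lambda^{\aleph_0}\le\Lambda^{\aleph_0}=\Lambda$.

For (2), suppose first that such a topology exists and that
$\nu<\kappa<\nu^{\aleph_0}$ for some $\nu$, which we may take infinite. By
Theorem~\ref{main} and (1) we get $\kappa=\Lambda$. This contradicts
$\nu^{\aleph_0}\le\Lambda$.

Conversely, assume that $\nu^{\aleph_0}\le\kappa$ for all $\nu<\kappa$. If
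$\kappa^{\aleph_0}=\kappa$, take $Y\subseteq X$ of cardinality $\kappa$. It has a
base of cardinality $\le\aleph_1$. Its singletons are closed, and each of its
closed sets is the closure of a countable set. So it has exactly $\kappa$ open
sets.

If $\kappa^{\aleph_0}>\kappa$, then $\cf\kappa=\aleph_0$, and
$\kappa=\sum_n\kappa_n$ for some infinite cardinals
$\kappa_n=\kappa_n^{\aleph_0}$. Take disjoint copies $Y_n$ of subspaces of $X$ of
cardinality $\kappa_n$. On $\bigcup_nY_n$, let the open sets be the whole space
and the sets $\bigcup_{m<n}Y_m\cup U$ with $U$ open in $Y_n$. This topology has a
base of cardinality $\le\aleph_1$ and exactly $\kappa$ members.\done{sharp}

\begin{concluding}\rm
\begin{enumerate}
\item As with \cite{454a}, the cases $\lambda>\aleph_0$ concern failures of the
Singular Cardinals Hypothesis. Under that hypothesis, assumption (b) of
Theorem~\ref{main} would imply $|T|<2^{\aleph_0}$, which the case
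$\lambda=\aleph_0$ rules out.

\item When (C) fails, the linear orders are found inside $T$. This is always so
for $\lambda=\aleph_\omega$, since $\aleph_n^\sigma=\aleph_n\cdot2^\sigma$ for
infinite $\sigma$. Thus, if $T$ has a base of cardinality $\le\mu$ and
$\mu+\aleph_\omega<|T|<\aleph_\omega^{\aleph_0}$, then some chain of fewer than
$\aleph_\omega$ open sets has more than $\mu+\aleph_\omega$ cuts. When (C) holds,
we assert only the equality of cardinals.

\item Distributivity cannot be dropped. Let $\mathcal A$ be an almost disjoint
family of $\aleph_1$ infinite subsets of $\omega$. The finite sets, the members
of $\mathcal A$ and $\omega$ itself form a complete lattice of cardinality
$\aleph_1$ in which every element is a join of singletons. If
$2^{\aleph_0}>\aleph_1$, it violates the conclusion of Theorem~\ref{main} for
$\mu=\lambda=\aleph_0$.

\item We do not characterize the values $|T|$ for which
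$\nu^{\aleph_0}\le|T|$ for all $\nu<|T|$. Theorem~\ref{sharp} shows that, if an
inaccessible cardinal is consistent, ZFC does not prove them to be numbers of
cuts of linear orders of cardinality $\le\mu$.
\end{enumerate}
\end{concluding}

\end{document}
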